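\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\PH}{{\mathcal P}(H)}

\begin{document}

\title{Patterson's Conjecture on Sums of Exponential Sums for Almost All Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patterson conjectured that the complete exponential sums of an integer polynomial of degree $n$, summed over the moduli up to $X$, are asymptotic to a constant times $X^{1+1/n}$. For every $n\ge3$ we prove such a formula, with a power saving, for almost all polynomials of height at most $H$ and all $X$ between $H^{1+\epsilon}$ and $H^{6/5}$. We evaluate the constant as a product of local factors. In the same range we obtain a bias of order $X^{1/2+1/n}/\log X$ for the normalized sums to prime moduli.
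\end{abstract}

\section*{Introduction}

Let $n\ge 3$ be an integer and let $f(x)=a_nx^n+\cdots+a_0\in\Z[x]$ have degree $n$. Write $e(t)=e^{2\pi it}$. For a positive integer $c$, consider the complete exponential sum
$$S(f;c)=\sum_{x\bmod c}e\left(\frac{f(x)}{c}\right).$$
Weil's bound gives $|S(f;p)|\le(n-1)\sqrt p$ for primes $p\nmid na_n$. Much less is known about the variation of these sums with the modulus. Patterson \cite{P2} (see also \cite{H}, Conjecture 1.1) predicted that, apart from polynomials with a symmetry such as $f(r-x)=f(x)$, there is a constant $k(f)$ with
\begin{equation}\label{conj}
\sum_{c\le X}S(f;c)\sim k(f)X^{1+\frac1n}.
\end{equation}

For $n=3$, the problem is related to cubic metaplectic forms. Formula (\ref{conj}) is known for $f=ax^3$, and a value of $k(f)$ is conjectured for $f=ax^3+bx$; see \cite{P3}. Livn\'e--Patterson \cite{LP} treat an analogue over $\Q(\sqrt{-3})$, and a smoothed form of (\ref{conj}) for $x^3-3x$ is obtained in the preprint \cite{C}. For $n=4$, Herman \cite{H} treats an analogue for certain quartic sums over a number field. For a general polynomial of higher degree, the estimates we know of are estimates for absolute values. Improving on Fouvry--Michel \cite{FM}, Kowalski--Soundararajan \cite{KS} show for indecomposable $f$ that the sum of $|S(f;c)|$ over squarefree $c\le X$ is $O_f(X^{3/2}(\log X)^{-\gamma})$ for some $\gamma>0$. They raise the problem of saving a power of $X$ when the absolute values are removed.

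For prime moduli, the classical case is Kummer's polynomial $x^3$. Patterson \cite{P1} conjectured that the sum of $S(x^3;p)/\sqrt p$ over $p\le X$ has order $X^{5/6}/\log X$. Dunn--Radziwi\l\l\ \cite{DR} proved a smoothed version under the generalized Riemann hypothesis, and an unconditional proof is announced in \cite{O}. These results concern cubic Gauss sums only.

\bigskip
We study both questions for a typical polynomial of arbitrary degree, in the sense used by Skorobogatov--Sofos \cite{SS} and Browning--Sofos--Ter\"av\"ainen \cite{BST} for prime values of polynomials. Let $H$ be a large integer, and let $\PH$ be the set of all $a_nx^n+\cdots+a_0\in\Z[x]$ with $|a_j|\le H$ for every $j$. The density of a subset of $\PH$ is its cardinality divided by $(2H+1)^{n+1}$.

The main terms have an archimedean factor and an arithmetic factor. For $a_n\ne0$, the first is
$$I(f)=\int_{-\infty}^\infty e(a_nt^n)\,dt=\frac{2\Gamma(1+\frac1n)}{(2\pi|a_n|)^{1/n}}\cdot
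\begin{cases}\cos\frac{\pi}{2n}&\text{if $n$ is odd},\\[2pt]
\exp\left(\frac{\pi i\,\mathrm{sgn}(a_n)}{2n}\right)&\text{if $n$ is even}.\end{cases}$$
To define the second, put $\phi(x,y)=(f(x)-f(y))/(x-y)\in\Z[x,y]$ and
$$w_f(q;c)=\frac1{q^n}\sum_{\substack{0\le s<q\\ (s,q)=1}}\ \sum_{x\bmod q^n}e\left(\frac sq\,\phi\Bigl(x,x-\frac{cs}{q}\Bigr)\right).$$
Each summand has period $q^n$ in $x$ and in $c$, and $|w_f(q;c)|\le q$. Let $A_f(q)$ be the mean of $w_f(q;c)$ over all $c\bmod q^n$, and let $A_f^*(q)$ be its mean over the classes prime to $q$. Set
$$\Sg(f)=\sum_{q\ge1}A_f(q),\qquad \Sg^*(f)=\sum_{q\ge1}A_f^*(q).$$
Our results are as follows. Each statement includes the assertion that $a_n\neq0$ and that the series in it converges absolutely.

\begin{theorem}\label{main}
Let $n\ge3$ and $0<\epsilon<\frac15$. There is a $\delta=\delta(n,\epsilon)>0$ such that, for all $f\in\PH$ outside a set of density $O(H^{-\delta})$, we have
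$$\sum_{c\le X}S(f;c)=\bigl(\Sg(f)+O(H^{-\delta})\bigr)\,\frac{n}{n+1}\,I(f)\,X^{1+\frac1n}$$
for every $X$ with $H^{1+\epsilon}\le X\le H^{6/5}$.
\end{theorem}

\begin{theorem}\label{primes}
Let $n\ge3$, $0<\epsilon<\frac15$ and $A>0$. For all $f\in\PH$ outside a set of density $O((\log H)^{-A})$, we have
$$\sum_{p\le X}\frac{S(f;p)}{\sqrt p}=\bigl(\Sg^*(f)+O((\log H)^{-A})\bigr)\,I(f)\int_2^X\frac{t^{\frac1n-\frac12}}{\log t}\,dt$$
for every $X$ with $H^{1+\epsilon}\le X\le H^{6/5}$.
\end{theorem}

The constants simplify, and are nonzero, when $(a_n,a_{n-1})=1$. This condition has limiting density $6/\pi^2$. Let $N_f(q)$ be the number of solutions of $\phi(x,y)\equiv0\bmod q$.

\begin{corollary}\label{cor}
As $H\to\infty$, all $f\in\PH$ with $(a_n,a_{n-1})=1$, outside a set of density $o(1)$, satisfy
$$\sum_{c\le X}S(f;c)\sim k(f)X^{1+\frac1n},\qquad
\sum_{p\le X}\frac{S(f;p)}{\sqrt p}\sim\frac{2n}{n+2}\,I(f)\,\frac{X^{\frac12+\frac1n}}{\log X}$$
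uniformly for $H^{1+\epsilon}\le X\le H^{6/5}$, where
\begin{equation}\label{const}
k(f)=\frac n{n+1}\,I(f)\prod_p\left(\Bigl(1-\frac1p\Bigr)\sum_{k\ge0}\frac{N_f(p^k)}{p^{2k}}\right)\ne0.
\end{equation}
\end{corollary}

These results do not prove (\ref{conj}) for any individual polynomial as $X\to\infty$. A set of polynomials is excluded, and $X$ is bounded by a power of the height. What they establish, in every degree and without any hypothesis, is the predicted asymptotic in the stated range, together with its constant. They also show that a bias of Kummer's kind is not special to Gauss sums. At $X=H^{6/5}$, the sum over primes in the corollary has absolute value $\gg X^{\frac12+\frac1{6n}}/\log X$, so square root cancellation fails by a power.

The constants can be compared with those known for particular cubics. For a monic cubic we have $I(f)=(2\pi)^{2/3}/(3\Gamma(\frac23))$, the constant occurring in \cite{DR}. If $f=x^3-3x$, then $\phi=x^2+xy+y^2-3$. The factor at $p$ in (\ref{const}) is $1-(\frac p3)p^{-2}$ for $p\ne3$, and it is $\frac{10}9$ for $p=3$. Thus
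$$\frac43k(f)=\frac{10\,(2\pi)^{2/3}}{27\,\Gamma(\frac23)\,L(2,(\frac{\cdot}{3}))}=1.19201\ldots,$$
which agrees with the numerical value of the constant found in \cite{C}.

\bigskip
The proof has a global part and a local part. In the global part we show that the main term comes from the pairs $(c,x)$ for which $x/c$ is very close to a fraction with small denominator. This is done in \S1, with the following outcome.

\begin{proposition}\label{global}
Let $\nu\in\{0,\frac12\}$, let $(z_c)$ be complex numbers with $|z_c|\le c^{-\nu}$, and let $B$ be an integer with $1\le B\le H^{\epsilon/(8n^2)}$. For all $f\in\PH$ outside a set of density $O(B^{-1/2}(\log H)^3)$, we have
$$\sum_{c\le X}z_cS(f;c)=I(f)\sum_{c\le X}z_c\,c^{\frac1n}\sum_{q\le B}w_f(q;c)+O\left(B^{-\frac14}X^{1-\nu}(X/H)^{\frac1n}\right)$$
for every $X$ with $H^{1+\epsilon}\le X\le H^{6/5}$.
\end{proposition}

The local part occupies \S2, where we factor the two series over the primes and obtain the next result.

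\begin{proposition}\label{local}
There is an $\eta=\eta(n)>0$ with the following property. Let $1\le B\le H$. For all $f\in\PH$ outside a set of density $O(B^{-\eta})$, we have
$$\sum_{q>B}|A_f(q)|\ll B^{-\eta}H^{o(1)},\qquad\sum_{q>B}|A^*_f(q)|\ll B^{-\eta}.$$
If such an $f$ has $(a_n,a_{n-1})=1$, then $\Sg^*(f)=1$, the series $\Sg(f)$ equals the product over $p$ in (\ref{const}), and $\Sg(f)\gg1/\log\log H$.
\end{proposition}

Here and below, implied constants depend at most on $n$, $\epsilon$ and $A$. A factor $H^{o(1)}$ stands for $O_\xi(H^\xi)$ with $\xi>0$ arbitrary.

Let us derive the theorems from these propositions. Note that $|I(f)|\gg H^{-1/n}$. For Theorem \ref{main}, take $z_c=1$, $\nu=0$ and $B=[H^{\epsilon/(8n^2)}]$. By periodicity and partial summation,
$$\sum_{c\le X}c^{\frac1n}\sum_{q\le B}w_f(q;c)=\frac n{n+1}X^{1+\frac1n}\sum_{q\le B}A_f(q)+O(B^{n+2}X^{\frac1n}),$$
and $B^{n+2}\le X^{1/2}$. Proposition \ref{local} then completes the series. For Theorem \ref{primes}, take $z_c=c^{-1/2}$ for prime $c$ and $z_c=0$ otherwise, $\nu=\frac12$, and $B=[(\log H)^{A'}]$ with $A'$ large in terms of $A$ and $n$. The moduli $q^n$ are bounded by a fixed power of $\log X$. So the Siegel--Walfisz theorem and partial summation give
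$$\sum_{p\le X}p^{\frac1n-\frac12}\sum_{q\le B}w_f(q;p)=\Bigl(\sum_{q\le B}A_f^*(q)+O((\log H)^{-A})\Bigr)\int_2^X\frac{t^{\frac1n-\frac12}}{\log t}\,dt,$$
and we conclude in the same way. Corollary \ref{cor} follows from the theorems and the last assertion of Proposition \ref{local}.

Two standard ideas enter \S1. We bound a mean square by a number of close pairs of points, as in the large sieve of Bombieri--Iwaniec \cite{BI}. We then use the fact that a small determinant with bounded denominator must vanish, as in Bombieri--Pila \cite{BP}. The main work is the classification of the close pairs in Lemmas \ref{minors}--\ref{split}.

\section{Calculation of $\sum_{c\le X}z_cS(f;c)$}

Fix real numbers $C>36$ and $1\le R\le C^{1/6}$, and an integer $B\ge0$. Put $Y=B^2R^{1/n}$. By a \emph{point} we mean a pair $(c,x)$, where $c$ is an integer with $C/2<c\le C$ and $x\in\Z/c\Z$. A point is \emph{major} if $x$ has an integer representative of the form
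\begin{equation}\label{major}
x=\rho+c\kappa,\qquad \kappa=\frac sq\in[0,1),\quad (s,q)=1,\quad 1\le q\le B,\quad|\rho|\le Y,
\end{equation}
and \emph{minor} otherwise. When $B=0$, every point is minor. Accordingly we write
$$S(f;c)=S^{\rm maj}(f;c)+S^{\rm min}(f;c).$$

An ordered pair of points $(c,x),(c',x')$ is \emph{close} if there are numbers $\theta_0,\ldots,\theta_n$ with
$$\theta_j\equiv\frac{x^j}{c}-\frac{x'^j}{c'}\pmod 1,\qquad|\theta_j|\le\frac RC.$$
These numbers are unique, and $cc'\theta_j\in\Z$. We have $\theta_0=1/c-1/c'$. To a close pair we attach the integers $h=cc'\theta_0=c'-c$ and $v=cc'\theta_1$, and the polynomial
$$G(T)=cc'\det\begin{pmatrix}1&T&T^2\\ \theta_0&\theta_1&\theta_2\\ \theta_1&\theta_2&\theta_3\end{pmatrix}=\alpha T^2-\beta T+\gamma.$$
Put $D=\beta^2-4\alpha\gamma$. Note that $\alpha=cc'(\theta_0\theta_2-\theta_1^2)$, and that the pair is determined by $c$, $x$, $h$ and $v$.

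\begin{lemma}\label{minors}
Every close pair has the following properties.

(i) Every $3\times3$ determinant $\det(\theta_{i+j})_{i\in J,\,j\in J'}$ vanishes. Here $J$ and $J'$ are triples of nonnegative integers with all sums $i+j\le n$.

(ii) The numbers $\alpha,\beta,\gamma$ are integers of absolute value at most $2R^2$. We have $G(x)\equiv0\bmod c$ and $G(x')\equiv0\bmod c'$.

(iii) We have $\alpha\theta_{j+2}-\beta\theta_{j+1}+\gamma\theta_j=0$ for $0\le j\le n-2$, and
\begin{equation}\label{conic}
(2\alpha v-\beta h)^2=Dh^2-4\alpha^3cc'.
\end{equation}
\end{lemma}

\begin{proof} Choose integer representatives of $x$ and $x'$. A square matrix $(\theta_{i+j})$ has the form $M+E/c-E'/c'$, where $M$, $E=(x^{i+j})$ and $E'=(x'^{i+j})$ are integer matrices, and $E,E'$ have rank at most $1$. The polynomial $\det(M+uE+u'E')\in\Z[u,u']$ has degree at most $1$ in each variable. Hence $cc'\det(\theta_{i+j})$ is an integer. For a $3\times3$ matrix its absolute value is at most $6R^3/C<1$, and for a $2\times2$ matrix it is at most $2R^2$. This proves (i) and the first part of (ii).

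In the matrix defining $G(x)$, subtract $1/c$ times the first row from the second, and $x/c$ times the first row from the third. The result is an integer matrix minus $1/c'$ times an integer matrix of rank $1$. Its determinant lies in $\frac1{c'}\Z$, so $c\mid G(x)$. In the same way $c'\mid G(x')$.

Replacing the first row by $(\theta_j,\theta_{j+1},\theta_{j+2})$ and using (i), we get the recurrence in (iii). Multiplying the case $j=0$ by $(cc')^2\theta_0$ gives
$$\alpha(v^2+cc'\alpha)-\beta hv+\gamma h^2=0.$$
Multiplying this by $4\alpha$ gives (\ref{conic}), which is a form of the classical syzygy between the covariants of a binary cubic.
\end{proof}

We write $\tau(m)$ and $\omega(m)$ for the numbers of positive divisors and of prime divisors of $m\ne0$. We shall use the bound $\sum_{c\le C}(c,m)\le C\tau(m)$.

\begin{lemma}\label{rankone}
The number of close pairs with $\alpha=0$ is $\ll C^{2+o(1)}R^{1/(n-1)}$.
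\end{lemma}

\begin{proof} We have $\theta_0\theta_2=\theta_1^2$. If $h=0$, then $\theta_0=\theta_1=0$ and the two points coincide. There are at most $C^2$ such pairs.

Suppose $h\neq0$, and write $\theta_1/\theta_0=r=a/b$ in lowest terms with $b\ge1$. We claim that $\theta_j=r\theta_{j-1}$ for $1\le j\le n-1$. This holds for $j\le2$. Let $3\le j\le n-1$, assume it for smaller indices, and put $d=\theta_j-r\theta_{j-1}$. Apply Lemma \ref{minors} (i) with $J=(0,1,2)$ and $J'=(0,j-2,j-1)$. After row operations, it reads
$$0=\det\begin{pmatrix}\theta_0&\theta_{j-2}&\theta_{j-1}\\0&0&d\\0&d&*\end{pmatrix}=-\theta_0d^2.$$
So $d=0$, and the claim follows.

Thus $cc'\theta_{n-1}=ha^{n-1}/b^{n-1}$, and this is an integer of absolute value at most $CR$. Therefore $h=\lambda b^{n-1}$ for a nonzero integer $\lambda$, with
$$|\lambda|b^{n-1}\le C,\qquad|\lambda||a|^{n-1}\le CR.$$
As $n\ge3$, the number of triples $(\lambda,a,b)$ is
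$$\ll\sum_{1\le\lambda\le C}(C/\lambda)^{\frac2{n-1}}R^{\frac1{n-1}}\ll CR^{\frac1{n-1}}\log C.$$
Such a triple determines $h$ and $v$. Given also $c$, the congruence $x/c-x'/c'\equiv\theta_1\bmod1$ has at most $(c,c')=(c,h)$ solutions $(x,x')$. The sum of $(c,h)$ over $c$ is at most $C^{1+o(1)}$.
\end{proof}

\begin{lemma}\label{generic}
The number of close pairs with $\alpha\neq0$ and $D\ne-\alpha^3$ is $\ll C^{2+o(1)}$.
\end{lemma}

\begin{proof} Let $r_G(c)$ be the number of roots of $G$ modulo $c$. By Lemma \ref{minors} (ii), it bounds the number of choices of $x$ once $G$ and $c$ are given.

First suppose $D\ne0$. There are $O(R^6)=O(C)$ choices of $G$. We claim that $r_G(c)\le2^{\omega(c)}(c,D)$. It suffices to treat $c=p^k$ with $k>d=\mathrm{ord}_pD$. If $G(x)\equiv0\bmod p^k$, then $G'(x)^2=D+4\alpha G(x)$ has valuation $d$. By Hensel's lemma, $x$ is congruent modulo $p^{k-d/2}$ to a root of $G$ in $\Z_p$. So $r_G(p^k)\le2p^{d/2}$, which proves the claim. It follows that each $G$ allows at most $C^{1+o(1)}$ points $(c,x)$.

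Fix $G$ and $(c,x)$. Substituting $c'=c+h$ in (\ref{conic}), we obtain
$$(Dh-2\alpha^3c)^2-D(2\alpha v-\beta h)^2=4\alpha^3c^2(\alpha^3+D)\ne0.$$
For nonzero integers $D$ and $M$, the equation $u^2-Du'^2=M$ has $O_\xi((|DM|P)^\xi)$ integer solutions with $|u|,|u'|\le P$, for every $\xi>0$ and $P\ge1$ (\cite{VW}, Lemma 3.5). All quantities here are bounded by a fixed power of $C$. As $\alpha D\ne0$, there are $C^{o(1)}$ choices of $(h,v)$. This gives $C^{2+o(1)}$ pairs in all.

Now suppose $D=0$. The equation $\beta^2=4\alpha\gamma$ leaves $R^2C^{o(1)}$ choices of $G$. Each has the form $l(bT-a)^2$ with integers $l\neq0$ and $(a,b)=1$. Put $d=(c,l)$, and let $r^2$ be the largest square dividing $c/d$. The condition $c\mid G(x)$ says that $c/(dr)$ divides $bx-a$. This confines $x$ to at most one class modulo $c/(dr)$, so $r_G(c)\le dr$. Hence
$$\sum_{c\le C}r_G(c)\le\sum_{d\mid l}\sum_{r\le C}dr\cdot\frac{C}{dr^2}\ll C^{1+o(1)}.$$
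By (\ref{conic}), $-\alpha cc'$ is a square. So for given $G$ and $c$ there are at most $\sqrt C$ choices of $c'$, and then at most two of $v$. The total is $\ll R^2C^{3/2+o(1)}\ll C^2$.
\end{proof}

The remaining close pairs are the ones responsible for the main term.

\begin{lemma}\label{split}
The number of close pairs with $\alpha\ne0$ and $D=-\alpha^3$ in which $(c,x)$ is minor is
$$\ll\frac{C^2R^{2/n}}{B+1}+C^2.$$
\end{lemma}

\begin{proof} Equation (\ref{conic}) becomes $(2\alpha v-\beta h)^2=-\alpha^3(c+c')^2$. So $-\alpha$ is a square, and $G$ has two rational roots whose difference has square $D/\alpha^2=-\alpha$. Call them $\rho$ and $\rho'$. By Lemma \ref{minors} (iii), there are $u,u'$ with $\theta_j=u\rho^j+u'\rho'^j$ for $0\le j\le n$. We have
$$u+u'=\frac1c-\frac1{c'},\qquad uu'(\rho-\rho')^2=\theta_0\theta_2-\theta_1^2=\frac{\alpha}{cc'}.$$
Thus $\{u,u'\}=\{1/c,-1/c'\}$. After ordering the roots suitably, we get
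\begin{equation}\label{theta}
\theta_j=\frac{\rho^j}{c}-\frac{\rho'^j}{c'}\quad(0\le j\le n),\qquad G(T)=-m^2(T-\rho)(T-\rho'),
\end{equation}
where $m=\rho-\rho'$ is an integer with $0<|m|\le\sqrt2R$.

We first extract congruences from (\ref{theta}). The case $j=1$ shows that $(x-\rho)/c\equiv(x'-\rho')/c'\bmod 1$. Let $\kappa=s/q\in[0,1)$, in lowest terms, represent this class. We may choose the integer representatives
$$x=\rho+c\kappa,\qquad x'=\rho'+c'\kappa.$$
So the pair is determined by $m$, $\kappa$, $c$, $\rho$ and $h$. The case $j=2$ gives $\kappa(2m-h\kappa)\in\Z$, that is,
\begin{equation}\label{hclass}
hs\equiv2mq\pmod{q^2}.
\end{equation}
The conditions $c\mid G(x)$ and $c'\mid G(x')$ say that $q^2$ divides both $m^2(cs+mq)$ and $m^2(c's-mq)$. Put $q_1=q/(m,q)$. Then $q_1^2$ divides $cs+mq$ and $c's-mq$, and hence divides $c+c'$. In particular $q_1^2\le2C$ and $q\le2R\sqrt C\le C$. For given $m$ and $\kappa$, the integer $c$ lies in one class modulo $q_1^2$. So the number of choices of $c$ is
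\begin{equation}\label{cclass}
\ll \frac{C}{q_1^2}=\frac{C\,(m,q)^2}{q^2}.
\end{equation}

We next extract inequalities. Put $U=\max(|\rho|,|\rho'|)$. Then $U\ge\frac12$. From
$$\theta_n-\rho'\theta_{n-1}=\frac{m\rho^{n-1}}{c},\qquad\theta_n-\rho\,\theta_{n-1}=\frac{m\rho'^{n-1}}{c'}$$
we get $U^{n-1}\le R(1+U)\le3RU$, and so $U\le3R$. Suppose $V\le U<2V$, where $V\in\{\frac12,1,2,4,\ldots\}$. Then $|m|\le4V$. Given $\kappa$ and $c$, there are $O(V)$ choices of $\rho$, since $\rho+c\kappa\in\Z$. Given also $m$ and $\rho$, the inequality $|\theta_n|\le R/C$ confines $c'$ to an interval of length $2CRV^{-n}$. Indeed, if $|\rho|\ge V$, we use $|\rho^nc'-\rho'^nc|\le CR$. If $|\rho'|\ge V$, we use that $1/c'$ lies in an interval of length $2R/(CV^n)$. By (\ref{hclass}), the number of choices of $h$ is
\begin{equation}\label{hcount}
\ll\frac{C\min(1,RV^{-n})}{q^2}+1.
\end{equation}

There are at most $q$ values of $\kappa$ for each $q$. So the term $1$ in (\ref{hcount}) contributes
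$$\ll R\sum_{0<|m|\le2R}\ \sum_{q\le C}q\cdot\frac{Cm^2}{q^2}\ll CR^4\log C\ll C^2.$$
For the other term, note that $\sum_{0<|m|\le4V}(m,q)^2\le8V\sigma(q)$, where $\sigma(q)$ is the sum of the divisors of $q$. By (\ref{cclass}), its contribution for given $V$ and $q$ is
$$\ll C^2\cdot V^2\min(1,RV^{-n})\cdot\frac{\sigma(q)}{q^3}.$$
Since $(c,x)$ is minor, either $q>B$, or else $B\ge1$ and $V>Y/2$. The lemma now follows from
$$\sum_VV^2\min(1,RV^{-n})\ll R^{\frac2n},\qquad\sum_{q>B}\frac{\sigma(q)}{q^3}\ll\frac1{B+1},\qquad\sum_{V>Y/2}RV^{2-n}\ll\frac{R^{2/n}}{B^2}.$$
\end{proof}

Denote by $\mathbf E$ the average over $f\in\PH$.

\begin{corollary}\label{minor}
Let $36<C\le H^{6/5}$, let $R=\max(1,C/H)$, and let $|z_c|\le1$. Then
$$\mathbf E\max_{X\le C}\Bigl|\sum_{C/2<c\le X}z_cS^{\rm min}(f;c)\Bigr|^2\ll(\log C)^2\,\frac{C^2R^{2/n}}{B+1}+C^{2+o(1)}R^{\frac1{n-1}}.$$
\end{corollary}

\begin{proof} We have $R\le C^{1/6}$ and $1/H\le R/C$. The function $F(u)=\bigl(\frac{\sin(\pi u/2)}{\pi u/2}\bigr)^2$ is nonnegative, and is at least $4/\pi^2$ on $[-1,1]$. Its Fourier transform is supported in $[-\frac12,\frac12]$. By Poisson summation, $\sum_{a\in\Z}F(a/H)e(at)$ is $O(H)$, and it vanishes unless $t$ is within $1/H$ of an integer.

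Let $J\subset(C/2,C]$ be an interval. Insert the weights $F(a_j/H)$, extend the sum over $(a_0,\ldots,a_n)$ to $\Z^{n+1}$, and expand the square. We get
$$\mathbf E\Bigl|\sum_{c\in J}z_cS^{\rm min}(f;c)\Bigr|^2\ll{\mathcal N}(J),$$
where ${\mathcal N}(J)$ is the number of close pairs of minor points with $c,c'\in J$.

The maximum is handled by the Rademacher--Menshov argument. Bisect the set of integers in $(C/2,C]$ repeatedly. This produces $O(\log C)$ partitions into intervals, and every initial segment is a disjoint union of $O(\log C)$ of these intervals. For each partition, the sum of the ${\mathcal N}(J)$ is at most ${\mathcal N}={\mathcal N}((C/2,C])$. By Cauchy's inequality, the mean square of the maximum is $\ll(\log C)^2{\mathcal N}$. Finally, Lemmas \ref{rankone}, \ref{generic} and \ref{split} bound ${\mathcal N}$.
\end{proof}

\begin{lemma}\label{majorarcs}
Suppose $R=C/H$ and $1\le B^{4n}\le R^{1/n}$. If $f\in\PH$ has $|a_n|\ge H/B$, then for $C/2<c\le C$ we have
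$$S^{\rm maj}(f;c)=I(f)\,c^{\frac1n}\sum_{q\le B}w_f(q;c)+O\left(\frac{R^{1/n}}{B}\right).$$
\end{lemma}

\begin{proof} Since $Y/c<1/(2B^2)$, a major point has only one representation (\ref{major}). For $x=\rho+c\kappa$, we have
$$\frac{f(x)}{c}=\kappa\,\phi(x,x-c\kappa)+\frac{f(\rho)}{c}.$$
Fix $\kappa$. The function $e(\kappa\phi(x,x-c\kappa))$ of $x\in\Z$ has period $q^n\le B^n$. Let $W(\kappa)$ be its mean value. On $[-Y,Y]$, the total variation of $e(f(t)/c)$ is $\ll HY^n/C=B^{2n}$. By partial summation, the contribution of $\kappa$ to $S^{\rm maj}(f;c)$ is
$$W(\kappa)\int_{-Y}^Ye\left(\frac{f(t)}{c}\right)dt+O(B^{3n}).$$
Replacing $f(t)$ by $a_nt^n$ changes the integral by $O(HY^n/C)=O(B^{2n})$. By integration by parts, extending the new integral to the whole line changes it by
$$\ll\frac{C}{|a_n|Y^{n-1}}\le B^{3-2n}R^{\frac1n}\le B^{-3}R^{\frac1n}.$$
The complete integral equals $c^{1/n}I(f)$. There are at most $B^2$ values of $\kappa$, and the sum of the $W(\kappa)$ is $\sum_{q\le B}w_f(q;c)$. The total error is $O(B^{3n+2}+R^{1/n}/B)$, and $B^{3n+3}\le R^{1/n}$.
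\end{proof}

We can now prove Proposition \ref{global}, which we restate with the notation $M(X)=X^{1-\nu}(X/H)^{1/n}$.

\begin{proposition}
Let $\nu\in\{0,\frac12\}$ and $|z_c|\le c^{-\nu}$, and let $B$ be an integer with $1\le B\le H^{\epsilon/(8n^2)}$. Outside a subset of $\PH$ of density $O(B^{-1/2}(\log H)^3)$, we have
$$\sum_{c\le X}z_c\Bigl(S(f;c)-I(f)\,c^{\frac1n}\sum_{q\le B}w_f(q;c)\Bigr)\ll B^{-\frac14}M(X)$$
for every $X$ with $H^{1+\epsilon}\le X\le H^{6/5}$.
\end{proposition}

\begin{proof} Discard the $f$ with $|a_n|<H/B$. They have density $O(1/B)$. Divide the moduli into blocks $(C/2,C]$ with $C=2^{-i}H^{6/5}\ge1$, $i\ge0$. Call a block large if $C\ge H^{1+\epsilon/2}$, and small otherwise.

Consider a large block. Then $R=C/H\ge H^{\epsilon/2}$, so $B^{4n}\le R^{1/n}$. Since $\frac2n-\frac1{n-1}\ge\frac1{2n}$, we also have $C^{o(1)}R^{1/(n-1)}\ll R^{2/n}/B$. Apply Corollary \ref{minor} to the weights $(C/2)^\nu z_c$. By Chebyshev's inequality,
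$$\max_{X\le C}\Bigl|\sum_{C/2<c\le X}z_cS^{\rm min}(f;c)\Bigr|\le B^{-\frac14}M(C)$$
outside a set of density $O(B^{-1/2}(\log H)^2)$. Discard these sets for all $O(\log H)$ large blocks. The errors in Lemma \ref{majorarcs} contribute $O(M(C)/B)$ to a block. The numbers $M(C)$ form a geometric progression. So the large blocks with $C/2<X$ contribute $O(B^{-1/4}M(X))$ in all.

The small blocks cover the moduli $c\le C_0$, where $C_0<H^{1+\epsilon/2}$ does not depend on $X$. Put $M_0=M(H^{1+\epsilon/2})$ and $M_1=M(H^{1+\epsilon})$, so that $M_1\le M(X)$. As $1-\nu+\frac1n>\frac12$, we have
$$H^{o(1)}M_0\ll H^{-\epsilon/4}M_1\le B^{-4}M_1.$$
To each small block with $C>36$, apply Corollary \ref{minor} with $B$ replaced by $0$. The other small blocks contribute $O(1)$. By Minkowski's inequality,
$$\Bigl(\mathbf E\Bigl|\sum_{c\le C_0}z_cS(f;c)\Bigr|^2\Bigr)^{\frac12}\ll H^{o(1)}M_0\ll B^{-4}M_1.$$
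So this sum has absolute value at most $M_1/B$ outside a set of density $O(B^{-6})$. Finally, $|I(f)|\ll(B/H)^{1/n}$, and hence
$$I(f)\sum_{c\le C_0}z_c\,c^{\frac1n}\sum_{q\le B}w_f(q;c)\ll B^3M_0\ll M_1/B.$$
\end{proof}

\section{Calculation of $\Sg(f)$ and $\Sg^*(f)$}

Throughout this section $a_n\ne0$. For a prime $p$, let $|\cdot|$ be the absolute value on $\overline{\Q}_p$ with $|p|=p^{-1}$. We use the Haar measure on $\Q_p$ that gives $\Z_p$ measure $1$. Let $\psi_p$ be the character of $\Q_p/\Z_p$ that agrees with $e$ on $\Z[1/p]$. Then $e(r)=\prod_p\psi_p(r)$ for $r\in\Q$. For $k\ge1$ and $u\in\Q_p$, put
$$K_k(u)=p^{-k}\int_{|\kappa|=p^k}\psi_p(\kappa u)\,d\kappa={\mathbf 1}_{|u|\le p^{-k}}-\frac1p\,{\mathbf 1}_{|u|\le p^{1-k}}.$$

We shall use the following remark twice. If $P\in\Q_p[y]$ is monic of degree $d\ge1$, then
\begin{equation}\label{sublevel}
\mathrm{meas}\{y\in\Q_p:|P(y)|\le t\}\le d\,t^{1/d}.
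\end{equation}
Indeed, such a $y$ lies within $t^{1/d}$ of a root of $P$, and a subset of $\Q_p$ of diameter $r$ has measure at most $r$.

\begin{lemma}\label{factor}
The functions $A_f$ and $A_f^*$ are multiplicative. For $k\ge1$, we have
\begin{eqnarray*}
A_f(p^k)&=&\int_{\Z_p}\int_{|y|\le p^k}K_k(\phi(x,y))\,dy\,dx,\\
A_f^*(p^k)&=&\frac p{p-1}\int_{\Z_p}\int_{|y|=p^k}K_k(\phi(x,y))\,dy\,dx.
\end{eqnarray*}
\end{lemma}

\begin{proof} For $\kappa\in\Q_p$ and $c\in\Z_p$, put
$$W_p(\kappa,c)=\int_{\Z_p}\psi_p\bigl(\kappa\,\phi(x,x-c\kappa)\bigr)\,dx.$$
With $y=x-c\kappa$, we have the polynomial identity
$$(\kappa+t)\,\phi(x+ct,y)=\kappa\,\phi(x,y)+t\,\phi(x+ct,x),$$
as one sees on multiplying by $c$. Taking $t\in\Z_p$, we find that $W_p(\kappa,c)$ depends on $\kappa$ only modulo $\Z_p$.

Let $\kappa=s/q$. By the Chinese remainder theorem, the mean of $e(\kappa\phi(x,x-c\kappa))$ over $x,c\bmod q^n$ is $\prod_{p\mid q}\int_{\Z_p}W_p(\kappa,c)\,dc$. The elements of order $q$ in $\Q/\Z$ correspond to the tuples of elements of order $p^k$ in $\Q_p/\Z_p$, for $p^k\,\|\,q$. So $A_f$ is multiplicative, and
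$$A_f(p^k)=\int_{|\kappa|=p^k}\int_{\Z_p}W_p(\kappa,c)\,dc\,d\kappa.$$
Replace the variable $c$ by $y=x-c\kappa$. Then $dc=p^{-k}dy$, and $y$ runs over $|y|\le p^k$. Integrating over $\kappa$ first gives the formula for $A_f(p^k)$. The same argument applies to $A_f^*$, since $c$ is a unit exactly when $|y|=p^k$.
\end{proof}

\begin{lemma}\label{coprime}
Suppose $p\nmid(a_n,a_{n-1})$, and put $\mu_k=N_f(p^k)p^{-2k}$. For $k\ge1$, we have
$$A_f^*(p^k)=0,\qquad A_f(p^k)=\mu_k-\frac{\mu_{k-1}}p\ll p^{-k/n}.$$
Consequently
$$\sum_{k\ge0}A_f(p^k)=\Bigl(1-\frac1p\Bigr)\sum_{k\ge0}\mu_k\ge1-\frac1p.$$
\end{lemma}

\begin{proof} Fix $x\in\Z_p$. As a polynomial in $y$,
$$\phi(x,y)=a_ny^{n-1}+(a_nx+a_{n-1})y^{n-2}+\cdots\in\Z_p[y].$$
We claim that the integral of $K_k(\phi(x,y))$ over $|y|=p^i$ vanishes for every $i\ge1$. Note that $K_k$ is supported on $\Z_p$.

If $p\nmid a_n$, then $\phi=a_nP$ with $P\in\Z_p[y]$ monic. So $|\phi|>1$ for $|y|>1$, and the claim is clear.

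If $p\mid a_n$, then $a_nx+a_{n-1}$ is a unit. By Hensel's lemma $\phi=(a_ny+u)P(y)$, where $u$ is a unit and $P\in\Z_p[y]$ is monic of degree $n-2\ge1$. Put $y_0=-u/a_n$. If $|y|>1$ and $|\phi|\le1$, then $|a_ny+u|<1$, that is, $|y-y_0|<|y_0|$. On this disc we have $|y|=|y_0|>1$ and $|\phi|=|y_0|^{n-3}|y-y_0|$. So the conditions $|\phi|\le p^{-k}$ and $|\phi|\le p^{1-k}$ cut out two subdiscs whose measures are in the ratio $1:p$. The claim follows.

By Lemma \ref{factor}, we conclude that $A_f^*(p^k)=0$, and that only $y\in\Z_p$ contributes to $A_f(p^k)$. Since $\mu_k$ is the measure of the set of $(x,y)\in\Z_p^2$ with $|\phi|\le p^{-k}$, this gives the formula for $A_f(p^k)$. In both cases $|\phi(x,y)|=|P(y)|$ for $y\in\Z_p$. So (\ref{sublevel}) gives $\mu_k\le np^{-k/n}$, and the bound follows. The last assertion is obtained by summing over $k$ and using $\mu_0=1$.
\end{proof}

Let $\Phi(x,y,z)=z^{n-1}\phi(x/z,y/z)$. Define $\Delta(f)$ to be $a_n$ times the resultant of the three partial derivatives of $\Phi$. It is a polynomial in $a_1,\ldots,a_n$ with integer coefficients.

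\begin{lemma}\label{goodbad}
(i) The polynomial $\Delta$ is not identically zero.

(ii) If $p\nmid\Delta(f)$, then $A_f(p)\ll p^{-3/2}$, and $A_f(p^k)=0$ for $k\ge2$.

(iii) For any $p$ and $k\ge1$, both $A_f(p^k)$ and $A_f^*(p^k)$ are $O(p^{(l+1-k)/(n-1)})$, where $l=\mathrm{ord}_p\,a_n$.
\end{lemma}

\begin{proof} (i) By Euler's identity, it suffices to show that the complex curve $\Phi=0$ is smooth for $f=x^n-nx$. It meets the line $z=0$ in $n-1$ distinct points, so it is smooth there. An affine singular point is also singular on $f(x)=f(y)$, and so satisfies $f'(x)=f'(y)=0$. The critical values of $f$ are distinct, so $x=y$. But $\frac{\partial\phi}{\partial x}(x,x)=\frac12f''(x)\ne0$ at a critical point of $f$.

(ii) The plane curve $\Phi=0$ is smooth modulo $p$, hence geometrically irreducible. It has at most $n-1$ points at infinity. Weil's theorem gives $N_f(p)=p+O(\sqrt p)$, and Hensel's lemma gives $N_f(p^k)=p^{k-1}N_f(p)$. Now apply Lemma \ref{coprime}.

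(iii) The function $K_k$ is bounded by $1$ and supported on $|u|\le p^{1-k}$. Apply (\ref{sublevel}) to $P(y)=\phi(x,y)/a_n$ in the integrals of Lemma \ref{factor}.
\end{proof}

We finish with the proof of Proposition \ref{local}, restated here. Absolute values are now the usual ones.

\begin{proposition}
There is an $\eta=\eta(n)>0$ such that for $1\le B\le H$, outside a subset of $\PH$ of density $O(B^{-\eta})$, we have
$$\sum_{q>B}|A_f(q)|\ll B^{-\eta}H^{o(1)},\qquad\sum_{q>B}|A^*_f(q)|\ll B^{-\eta}.$$
If moreover $(a_n,a_{n-1})=1$, then $\Sg^*(f)=1$ and
$$\Sg(f)=\prod_p\left(\Bigl(1-\frac1p\Bigr)\sum_{k\ge0}\frac{N_f(p^k)}{p^{2k}}\right)\gg\frac1{\log\log H}.$$
\end{proposition}

\begin{proof} By Lemma \ref{goodbad} (i), the $f$ with $\Delta(f)=0$ have density $O(1/H)$. Discard them. For the others, $|\Delta(f)|$ is bounded by a fixed power of $H$. Put
$$L_p=\sum_{k\ge0}|A_f(p^k)|\,p^{\frac k{2n}},\qquad L_p^*=\sum_{k\ge0}|A^*_f(p^k)|\,p^{\frac k{2n}}.$$
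If $p\nmid(a_n,a_{n-1})$, then $L_p^*=1$ and $L_p=O(1)$ by Lemma \ref{coprime}. If $p\nmid\Delta(f)$, then $L_p=1+O(p^{-4/3})$ by Lemma \ref{goodbad} (ii). If $p\mid(a_n,a_{n-1})$ and $l=\mathrm{ord}_p\,a_n$, then $L_p$ and $L_p^*$ are $O(p^l)$ by Lemma \ref{goodbad} (iii). As $p^l\ge2$, they are at most $p^{Kl}$ for a constant $K=K(n)\ge1$.

Let $b(f)$ be the product of $p^{\mathrm{ord}_p a_n}$ over the primes $p\mid(a_n,a_{n-1})$. Since $O(1)^{\omega(\Delta(f))}\ll H^{o(1)}$, multiplicativity gives
\begin{equation}\label{rankin}
\sum_{q\ge1}|A_f(q)|\,q^{\frac1{2n}}\ll H^{o(1)}b(f)^K,\qquad\sum_{q\ge1}|A^*_f(q)|\,q^{\frac1{2n}}\le b(f)^K.
\end{equation}
If $b(f)=m$, then $m\le H$, $m\mid a_n$, and $\mathrm{rad}(m)\mid a_{n-1}$, where $\mathrm{rad}(m)$ is the product of the primes dividing $m$. So the density of the $f$ with $b(f)>Z$ is
$$\ll\sum_{m>Z}\frac1{m\,\mathrm{rad}(m)}\le Z^{-\frac12}\prod_p\Bigl(1+\sum_{k\ge1}p^{-1-\frac k2}\Bigr)\ll Z^{-\frac12}.$$
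Take $Z=B^{1/(4nK)}$ and discard these $f$ as well. Then (\ref{rankin}) gives both tail estimates with $\eta=1/(8nK)$.

Now suppose $(a_n,a_{n-1})=1$. Both series converge absolutely by (\ref{rankin}), so they equal their Euler products. Lemma \ref{coprime} gives $\Sg^*(f)=1$ and the formula for $\Sg(f)$. Every factor of $\Sg(f)$ is at least $1-1/p$, and the factors with $p\nmid\Delta(f)$ are $1+O(p^{-3/2})$. Therefore
$$\Sg(f)\gg\prod_{p\mid\Delta(f)}\Bigl(1-\frac1p\Bigr)\gg\frac1{\log\log H}.$$
\end{proof}

\end{document}
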